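\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HC}{H_{\rm C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Multi-excitation bound states in the $N$-level Friedrichs model with factorizable and general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an emitter with $N$ excited levels coupled to an arbitrary bosonic continuum, we extend the counting of bound states from the single-excitation Friedrichs model to sectors with $m$ excitations. First, we show that the number of bound states on each side of the continuum has a bound independent of the reservoir when $m\le3$. For factorizable interactions there is at most one two-excitation bound state, for which we give an exact existence criterion, and the largest possible number of three-excitation bound states lies between $N$ and $N+4$. Without factorization, the largest numbers are exactly $N(N+1)/2$ and of order $N^3$. Second, we prove that no such bound exists for any $m\ge4$ and $N\ge2$. Under an explicit condition on the levels, an arbitrarily weak factorizable coupling can bind infinitely many states in one sector. The results are illustrated with a blockaded atomic chain attached to a photonic lattice.
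\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An emitter tuned near the edge of a photonic band does not radiate all of its energy, because part of the light stays attached to it~\cite{John1990}. The resulting bound states outside the continuum (BOCs) have been observed in superconducting circuits~\cite{Liu2017}. An emitter can also hold several photons at once. For a two-level atom, multi-excitation BOCs were obtained by Shi \emph{et al.}~\cite{Shi2016} and Calaj\'o \emph{et al.}~\cite{Calajo2016} from few-body, variational and numerical solutions, and the two-excitation problem goes back to the Lee model~\cite{Lee1954,Amado1961}. Recent studies treat two-photon bound states of a ladder emitter~\cite{Ladder2026} and multi-excitation bound states inside the continuum~\cite{Delay2026}.

With one excitation, a multilevel emitter is described by the $N$-level Friedrichs model~\cite{Friedrichs1948}, and its BOCs can be counted for any reservoir. Miyamoto expressed their number through the effective Hamiltonian at the band edge~\cite{Miyamoto2005}. For factorizable interactions, Zhang, Xin and Chen reduced the count to a comparison of two scalar functions, $K(E)$ and $\Si^{-1}(E)$~\cite{Zhang2025}. Matrix criteria for giant atoms are given in Ref.~\cite{Shen2026}. In all cases at most $N$ states lie on each side of the band. With more excitations the photons interact through the emitter, and the effective Hamiltonian is no longer a finite matrix. The closest rigorous counts that we know concern the two-level spin-boson model truncated at two photons. Its discrete spectrum is finite~\cite{Minlos1996,Ibrogimov2018}, and it has at most two bound-state energies at strong coupling~\cite{Ibrogimov2019}. Related truncated lattice models can instead show the Efimov effect~\cite{Efimov1970,Albeverio2007}.

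Here we remove the single-excitation and factorization assumptions of Ref.~\cite{Zhang2025}, while keeping the reservoir arbitrary. Our main result is that, for $N\ge2$, the number of BOCs with $m$ excitations is bounded in terms of $N$ alone \emph{if and only if} $m\le3$. For factorizable interactions the largest possible number is $N$ for $m=1$, one for $m=2$, between $N$ and $N+4$ for $m=3$, and infinite for every $m\ge4$. For $m=2$ we also find the exact count in terms of $K$, $\Si$ and the spectral density. The infinitely many states found here share one excitation number, in contrast to the family of Ref.~\cite{Shi2016}, whose members belong to different sectors.

Section~\ref{sec2} defines the model and its effective Hamiltonians. Section~\ref{BS} derives the counts for two and three excitations, and Sec.~\ref{inf} constructs the infinite families. A lattice example is worked out in Sec.~\ref{ex}, and Sec.~\ref{conc} summarizes the results and the remaining questions.

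\section{Basic model and effective Hamiltonian}\label{sec2}

The emitter has a ground state $|0\ra$ and excited states $|n\ra$ with energies $\vep_1\le\dots\le\vep_N$. In the rotating-wave approximation,
\begin{equation}\label{H}
H=\sum_{n=1}^N\vep_n|n\ra\la n|+\HC+\sum_{n=1}^N\left[a^\dagger(v_n)|0\ra\la n|+a(v_n)|n\ra\la0|\right],
\qquad \HC=\int\om\,a_\om^\dagger a_\om\dif\om ,
\end{equation}
where $a^\dagger(v)=\int v(\om)a_\om^\dagger\dif\om$. The excitation number is conserved, and we subtract a multiple of it so that the band is $(0,\om_{\rm up})$, with $\om_{\rm up}\le\infty$. The photons may carry an additional channel label. The form factors $v_n$ include the density of states and are only assumed to be square integrable. We write $r$ for the dimension of their span.

Let $H_m$ be the restriction of $H$ to $m$ excitations, and $E_m$ the bottom of its spectrum, with $E_0=0$. Then $H_1$ is the $N$-level Friedrichs Hamiltonian. The interaction is \emph{factorizable} if $v_n=f_n^*g$. In that case we take the levels nondegenerate and $f_n,g\ne0$, and use the functions of Ref.~\cite{Zhang2025},
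\begin{equation}
J(\om)=|g(\om)|^2,\qquad \Si(E)=\int\frac{J(\om)}{E-\om}\dif\om,\qquad K(E)=\sum_{n=1}^N\frac{|f_n|^2}{E-\vep_n}.
\end{equation}

The continuum of $H_m$, meaning its essential spectrum, starts at $E_{m-1}$. Statements of this type are standard~\cite{Derezinski1999}, and the proof is short in a fixed sector. Adding a photon of vanishing energy to an approximate ground state of $H_{m-1}$ shows that $E_{m-1}$ belongs to the essential spectrum. In particular, $E_m\le E_{m-1}$. Conversely, let $E<E_{m-1}$ and $(H_m-E)\Psi_k\to0$ with $\|\Psi_k\|=1$. Commuting $a_\om$ through $H$ gives
\begin{equation}
a_\om\Psi_k=-\sum_n\int_0^\infty\e^{-t\om}v_n(\om)\,\e^{-t(H_{m-1}-E)}|0\ra\la n|\Psi_k\dif t+o(1)
\end{equation}
in the $L^2$ norm over $\om$. By dominated convergence, there is a finite set of modes outside which the mean photon number of $\Psi_k$ is eventually below $1/2$. Hence $\Psi_k$ keeps half of its weight in a fixed finite-dimensional space and cannot tend weakly to zero. By Weyl's criterion, $E$ is not in the essential spectrum.

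We define $M_m$ as the number of eigenvalues of $H_m$ below $E_{m-1}$, counted with multiplicity. For a finite band, $m\om_{\rm up}-H_m$ again has the form~(\ref{H}). All results therefore apply equally to the BOCs above the continuum.

Let $\nu(A)$ be the dimension of the negative spectral subspace of a Hermitian operator $A$. It satisfies $\nu(A+B)\le\nu(A)+\nu(B)$, and $\nu(A)\le k$ whenever $k$ linear conditions on $\psi$ ensure $\la\psi|A|\psi\ra\ge0$. We write $A>0$ if $A$ has a positive lower bound. Then
\begin{equation}\label{count}
M_m=\sup_{x>-E_{m-1}}\nu(H_m+x),
\end{equation}
and for each such $x$ we have $H_j+x>0$ for all $j<m$. When proving upper bounds we may restrict the photon energies to $[\delta,1/\delta]$. This preserves the inequalities $H_j+x>0$ and does not increase $r$ or $M_1$, while any finite-dimensional negative subspace of $H_m+x$ survives for small $\delta$. With this cutoff all operators are bounded and $\om>0$.

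For $P,U>0$ and bounded $Z$, Feshbach elimination~\cite{Feshbach1962} of either diagonal block gives
\begin{equation}\label{schur}
\nu\begin{pmatrix}P&Z^\dagger\\ Z&U\end{pmatrix}=\nu(P-Z^\dagger U^{-1}Z)=\nu(U-ZP^{-1}Z^\dagger).
\end{equation}
If one of the three operators is strictly positive, so are the others. For $x>-E_1$ we have $x>0$ and $\vep_n+x>0$. Eliminating the excited states then replaces $H_m+x$ by the $m$-photon operator
\begin{equation}\label{S}
S_m=x+\HC-\sum_n a^\dagger(v_n)\frac{1}{\vep_n+x+\HC}\,a(v_n).
\end{equation}
In the factorizable case, a second use of Eq.~(\ref{schur}) replaces $S_m$ by the $(m-1)$-photon operator
\begin{equation}\label{T}
T_m=u(\HC)-A_m,\qquad A_m=a(g)\frac1{x+\HC}a^\dagger(g),\qquad u(y)=-\frac1{K(-x-y)}.
\end{equation}
With $\sigma(y)=-\Si(-y)$ we have $A_1=\sigma(x)$ and $A_2=\sigma(x+\om)+C$, where $C$ has the kernel $g(\om)g^*(\om')/(x+\om+\om')$.

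\section{Discrete bound states}\label{BS}

One inequality controls the exchange of two bosons throughout this section. Let $z\ge0$ be a one-particle operator, $z_1$ and $z_2$ its copies on two particles, and $X$ the swap of those particles. If $y\ge0$ and $y+z>0$, then
\begin{equation}\label{swap}
\frac{1+X}{y+z_1+z_2}\le\frac1{y+z_1}+\frac{yX}{(y+z_1)(y+z_2)}.
\end{equation}
Indeed, the right side minus the left side equals
\[
\frac{yz_2+z_2(1-X)z_2}{(y+z_1)(y+z_2)(y+z_1+z_2)},
\]
whose numerator is nonnegative and commutes with the denominator.

\subsection{Two excitations}

Fix $x>-E_1$ and introduce the one-photon operator
\begin{equation}\label{hx}
h_x=\om-\sum_n\frac{|v_n\ra\la v_n|}{\vep_n+x}.
\end{equation}
Clearly $\nu(h_x)\le r$. Since $h_x$ results from eliminating the levels in $H_1+x\sum_{n\ge1}|n\ra\la n|\ge H_1$, we also have $\nu(h_x)\le M_1$. Moreover, $x+h_x=S_1>0$.

Dropping $\HC$ from the denominator of Eq.~(\ref{S}) gives $S_2\ge x+(h_x)_1+(h_x)_2$. The right side is positive unless both photons occupy the negative subspace of $h_x$. For every interaction, therefore,
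\begin{equation}\label{M2}
M_2\le\frac{s(s+1)}2,\qquad s=\min(r,M_1).
\end{equation}

For a factorizable interaction this leaves $M_2\in\{0,1\}$, with $M_2=0$ if $M_1=0$. We now decide between the two values when $M_1\ge1$, working without the cutoff. Because $|1\ra$ is not an eigenstate, $E_1<\min(0,\vep_1)$, and $E_1$ is the lowest root of $K(E)=\Si^{-1}(E)$. Define
\begin{equation}
D(\om)=\Si(E_1-\om)-\frac1{K(E_1-\om)}=[u(\om)-u(0)]+[\sigma(x)-\sigma(x+\om)],
\end{equation}
where the last form is taken at $x=-E_1$. Both brackets increase with $\om$ and are $O(\om)$ near zero. The Cauchy--Schwarz inequality gives $u'\ge1/\|f\|^2$, with $\|f\|^2=\sum_n|f_n|^2$, and the second bracket is at most $\om\|g\|^2/x^2$. Thus, for some $c_0>0$,
\begin{equation}\label{Dbound}
D(\om)\ge\om/\|f\|^2,\qquad u(\om)-u(0)\ge c_0D(\om).
\end{equation}

By Eq.~(\ref{T}), $H_2$ has spectrum below $E<E_1$ exactly when the integral operator with kernel
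\begin{equation}
B_E(\om,\om')=\frac1{\om+\om'-E}\left[\frac{J(\om)J(\om')}{D(E_1-E+\om)D(E_1-E+\om')}\right]^{1/2}
\end{equation}
has norm greater than one. This kernel is nonnegative and increases with $E$. If $\Si(0)=-\infty$, then $\int J/D$ diverges at the edge, so $\|B_E\|\to\infty$ as $E\to E_1$ and $M_2=1$.

If $\Si(0)$ is finite, monotone convergence shows that $M_2=1$ exactly when $B=B_{E_1}$ has norm greater than one. The operator $B$ is positive semidefinite, as is seen by writing $(\om+\om'+x)^{-1}=\int_0^\infty\e^{-t(\om+\om'+x)}\dif t$, and its trace is finite by Eq.~(\ref{Dbound}). Taking the expectation of Eq.~(\ref{swap}) in $g\otimes\varphi$ bounds $C$ by $\sigma(x)-\sigma(x+\om)$ plus an operator of rank one. Hence $B\le1-c_0$ up to rank one, and all eigenvalues of $B$ except the largest are strictly below one. The sign of $\Delta=\det(1-B)$ therefore decides the question. The Fredholm expansion and Cauchy's determinant formula give
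\begin{equation}\label{Delta}
\Delta=1+\sum_{j=1}^\infty\frac{(-1)^j}{j!}\int\prod_{i<i'}\left(\frac{\om_i-\om_{i'}}{\om_i+\om_{i'}-E_1}\right)^2\prod_{i=1}^j\frac{J(\om_i)\dif\om_i}{(2\om_i-E_1)D(\om_i)} .
\end{equation}
The exact count for factorizable interactions is thus
\begin{equation}\label{crit}
M_2=\begin{cases}1,&\text{if } M_1\ge1\text{ and either }\Si(0)=-\infty\text{ or }\Delta<0,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Since $\operatorname{tr}B\le\|f\|^2|\Si(0)|/|E_1|$, there is no two-excitation BOC when $\|f\|^2|\Si(0)|\le|E_1|$.

\subsection{Three excitations with general interactions}

We first consider three bosons with a repulsive pair interaction of finite rank. Let $h$ be a bounded one-particle Hamiltonian with $M<\infty$ negative eigenvalues and no other negative spectrum. The labels $-$ and $+$ denote its negative and nonnegative spectral subspaces. Let $W\ge0$ be a pair interaction whose range $\cL$ is an $\ell$-dimensional space of symmetric vectors in $\cE\otimes\cE$, where $\dim\cE=d$. For $x>0$ put $G_{12}=x+h_1+h_2$ and $G=G_{12}+h_3$, and assume
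\begin{equation}\label{hyp}
x+h>0,\qquad G_{12}+W\ge0\ \text{ on two-boson states}.
\end{equation}
We show in four steps that, on three-boson states,
\begin{equation}\label{three}
\nu(G+W_{12}+W_{13}+W_{23})\le\binom{M+2}3+M\frac{c(c+1)}2+\ell d,\qquad c=\min(\ell,d).
\end{equation}

\emph{(i) A pair inequality.} Write a two-boson vector as $\eta=\eta^\circ+\eta'$, where $\eta^\circ$ is its $--$ component. By Eq.~(\ref{hyp}), $G_{12}\ge-x$ on the $--$ subspace and $G_{12}>0$ on its complement. Since $\cL$ is finite dimensional, there is a bounded linear map $F$ into $\cL$ such that
\begin{equation}\label{F}
\la\lambda'|G_{12}^{-1}|(F\eta)'\ra=\la\lambda'|\eta'\ra\quad\text{for all }\lambda\in\cL .
\end{equation}
The vector $\eta^\circ+G_{12}^{-1}(F\eta)'$ differs from $\eta$ by a vector orthogonal to $\cL$, so it has the same interaction energy. Applying Eq.~(\ref{hyp}) to it gives
\begin{equation}\label{pair}
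\la\eta^\circ|G_{12}|\eta^\circ\ra+\la\eta|W|\eta\ra\ge-\la(F\eta)'|G_{12}^{-1}|(F\eta)'\ra .
\end{equation}

\emph{(ii) Adding the third boson.} Let $\psi$ be a symmetric three-particle vector with $\psi_{---}=0$. This imposes $\binom{M+2}3$ linear conditions. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ has exactly one particle in the $+$ subspace and $\psi_2$ has at least two. On vectors of the second kind, $G>0$.

Let $\beta(z)=x/(x+z)$ for $0\le z\le x$ and $\beta(z)=0$ otherwise, and put $\beta_3=\beta(h_3)$. Define
\begin{equation}
\La=(F\otimes\beta_3)\psi,\qquad \alpha=\la\La'|G_{12}^{-1}(1+h_3/x)|\La'\ra=\la\La'|\psi_2\ra .
\end{equation}
The prime still refers to particles 1 and 2, and the last equality follows from Eq.~(\ref{F}). On the $--+$ subspace, $G_{12}\ge-x$ implies $G\ge\beta_3G_{12}$. Also $W_{12}\ge W_{12}\beta_3$. Using the symmetry of $\psi$ and the tensor product of Eq.~(\ref{pair}) with $\beta_3$, we obtain
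\[
\la\psi_1|G|\psi_1\ra+\la\psi|W_{12}+W_{13}+W_{23}|\psi\ra\ge-3\alpha .
\]
It remains to prove $\la\psi_2|G|\psi_2\ra\ge3\alpha$. In $\la\La'|\psi_2\ra$ we may symmetrize $\La'$, which is already symmetric in particles 1 and 2. The Cauchy--Schwarz inequality then gives
\[
\alpha^2\le\tfrac13\la\La'|G^{-1}(1+2X_{23})|\La'\ra\,\la\psi_2|G|\psi_2\ra .
\]
It is therefore enough to show that
\begin{equation}\label{goal}
\la\La'|G^{-1}(1+2X_{23})|\La'\ra\le\alpha .
\end{equation}
The only components of $\La'$ are $-++$, $+-+$ and $+++$.

\emph{(iii) The mixed components.} The first two components contribute $2\la\La_{-++}|G^{-1}(1+X_{23})|\La_{-++}\ra$ to the left side of Eq.~(\ref{goal}), and at least $2\la\La_{-++}|G_{12}^{-1}|\La_{-++}\ra$ to $\alpha$. Choose an orthonormal basis of negative eigenvectors of $h$, with eigenvalues $e_i$. Let $\La_i$ be the contraction of particle 1 of $\La$ with the $i$th eigenvector. Particle 2 of $\La_i$ lies in a fixed space $\cE_i$, the contraction of $\cL$, whose dimension is at most $c$.

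Apply Eq.~(\ref{swap}) to particles 2 and 3 with $y_i=x+e_i>0$. The contribution to the left side exceeds that to $\alpha$ by at most
\[
2\sum_{i=1}^My_i\la Z_i|X|Z_i\ra,\qquad Z_i=\left[1\otimes P_{\cE_i}P_+(y_i+h)^{-1}\right]\La_i\in\cE_i\otimes\cE_i ,
\]
where $P$ denotes an orthogonal projector. The factor $P_{\cE_i}$ can be inserted because $X$ moves particle 2, which lies in $\cE_i$, to the third position. The sum is nonpositive if every $Z_i$ is antisymmetric. This imposes at most $Mc(c+1)/2$ linear conditions on $\psi$.

\emph{(iv) The positive component.} On the $+++$ subspace put $b=x+h_1\ge x$. We use the splitting of the resolvent employed by Ibrogimov~\cite{Ibrogimov2018},
\begin{equation}
\frac1G=\frac1{b+h_2}+\frac1{b+h_3}-\frac1b+h_2h_3\,q,\qquad q=\frac{b+G}{b(b+h_2)(b+h_3)G}.
\end{equation}
Impose $(1\otimes1\otimes P_\cE)\La=0$. As this vector belongs to $\cL\otimes\cE$, these are at most $\ell d$ linear conditions. Particle 3 of $X_{23}\La$ lies in $\cE$, so now $\la\La|O_{12}X_{23}|\La\ra=0$ for every operator $O_{12}$ on the first two particles. By complex conjugation the same holds for operators on particles 1 and 3. Since particle 3 of $\La$ already lies in the $+$ subspace, the first three terms of the splitting drop out of $\la\La_{+++}|G^{-1}X_{23}|\La_{+++}\ra$.

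For the last term we use $h_2h_3X_{23}=h_3X_{23}h_3\le h_3^2$ and the fact that $q$ commutes with $X_{23}$. On the support of $\La_{+++}$ we have $h_3\le x\le b$, and hence
\[
G_{12}\left(\frac1G+2h_3^2q\right)=1-\frac{h_3}G+\frac{2h_3}{b+h_3}\left(\frac{h_3}G+\frac{h_3}b\right)\le1+\frac{h_3}x .
\]
This proves Eq.~(\ref{goal}). Adding up the conditions of steps (ii)--(iv) gives Eq.~(\ref{three}).

To apply this bound, regard the excited levels as hard-core boson states, as is customary for a two-level atom~\cite{Shi2016}. Then $H_m$ describes $m$ free bosons with one-particle Hamiltonian $h=H_1$, projected onto the states with at most one boson in $\cE=\operatorname{span}\{|1\ra,\dots,|N\ra\}$. For $x>-E_2$ we have $x+h>0$ and $H_2+x>0$. Therefore Eq.~(\ref{hyp}) holds when $W$ is a sufficiently large multiple of the projector onto the symmetric part of $\cE\otimes\cE$. This interaction vanishes on physical states, so $\nu(H_3+x)$ is bounded by Eq.~(\ref{three}) with $d=N$ and $\ell=N(N+1)/2$. For every interaction,
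\begin{equation}\label{M3gen}
M_3\le\binom{M_1+2}3+(M_1+N)\frac{N(N+1)}2\le\frac{N(N+1)(7N+2)}6 .
\end{equation}

\subsection{Three excitations with factorizable interactions}

Factorization reduces this cubic bound to a linear one. Fix $x>-E_2$, and put $u_0=u(0)$ and $w(y)=u(y)-u_0$. With the cutoff, $w(\om)>0$. The operator~(\ref{hx}) is now $h_x=\om-|g\ra\la g|/u_0$, and Eq.~(\ref{schur}) gives
\[
\nu(u_0-A_2)=\nu\big(x+(h_x)_1+(h_x)_2\big)\le1 .
\]
On the other hand, $T_2=w(\om)-(A_2-u_0)>0$. The positive part of $w^{-1/2}(A_2-u_0)w^{-1/2}$ thus has rank and norm at most one. Consequently there is a one-photon vector $\zeta$ with
\begin{equation}\label{zeta}
A_2-u_0\le|\zeta\ra\la\zeta|\le w(\om).
\end{equation}
We use it to split the effective Hamiltonian as $T_3=T'+T''$, where
\begin{equation}
T'=w(\HC)-a^\dagger(\zeta)a(\zeta),\qquad T''=u_0+a^\dagger(\zeta)a(\zeta)-A_3 .
\end{equation}

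Consider $T'$ first. The function $1/u(y)=\sum_n|f_n|^2/(y+\vep_n+x)$ decreases between its poles, which are all negative. The $N$ zeros of $w$ are therefore $y=0$ and one point between each two neighboring poles, and $w'>0$ at each of them. Hence
\[
\frac1{w(y)}=\sum_{j=0}^{N-1}\frac{\rho_j}{y+y_j},\qquad \rho_j>0,\qquad 0=y_0<y_1<\dots<y_{N-1}.
\]
Applying Eq.~(\ref{swap}) to each term, in the state $\zeta\otimes\varphi$, gives
\[
\la\varphi|a(\zeta)w(\HC)^{-1}a^\dagger(\zeta)|\varphi\ra\le\la\zeta|w(\om)^{-1}|\zeta\ra\|\varphi\|^2+\sum_{j=1}^{N-1}\rho_jy_j\left|\la\zeta|(y_j+\om)^{-1}|\varphi\ra\right|^2 .
\]
By Eq.~(\ref{zeta}), $\la\zeta|w(\om)^{-1}|\zeta\ra\le1$. Equation~(\ref{schur}) then yields $\nu(T')\le N-1$.

For $T''$, Eq.~(\ref{schur}) leads to the three-photon operator
\begin{equation}\label{Spp}
x+\HC-a^\dagger(g)\left[u_0+a^\dagger(\zeta)a(\zeta)\right]^{-1}a(g).
\end{equation}
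On two photons this expression is nonnegative, by the first inequality in Eq.~(\ref{zeta}). On states with at most one photon in the mode $\zeta$,
\[
\left[u_0+a^\dagger(\zeta)a(\zeta)\right]^{-1}=\frac1{u_0}-\frac{a^\dagger(\zeta)a(\zeta)}{u_0(u_0+\|\zeta\|^2)} .
\]
Substituting the right side into Eq.~(\ref{Spp}) is exact for two photons and changes the three-photon operator by rank at most one. The result describes bosons with $h=h_x$ and a repulsive pair interaction whose range is spanned by $g\otimes\zeta+\zeta\otimes g$. The hypotheses~(\ref{hyp}) hold with $M\le1$, $\ell\le1$ and $d\le2$, so Eq.~(\ref{three}) gives $\nu(T'')\le4+1$. For every factorizable interaction we conclude that
\begin{equation}\label{M3}
M_3\le N+4 .
\end{equation}

\subsection{Sharpness of the bounds}

For general interactions, take $\vep_n=0$ and orthonormal form factors supported in $(0,\delta)$. When the emitter is in $|0\ra$, the square of the interaction term in Eq.~(\ref{H}) counts the photons in the modes $v_n$. In the $m$th sector, the lowest eigenvalue of that term is thus $-\sqrt m$, with multiplicity $\binom{m+N-1}m$. These eigenvectors have total energy at most $-\sqrt m+m\delta$, whereas $E_{m-1}\ge-\sqrt{m-1}$. For small $\delta$ we get $M_m\ge\binom{m+N-1}m$. So Eq.~(\ref{M2}) is attained, and Eq.~(\ref{M3gen}) is optimal within a factor of seven.

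For factorizable interactions, we construct systems with $M_3\ge N$ by induction on $N$. Fix $x>0$ and use discrete modes at first. Suppose that a system with $N$ levels above $-x$ and finitely many modes of positive frequency satisfies
\begin{equation}\label{ind}
T_1>0,\qquad T_2>0,\qquad\nu(T_3)\ge N .
\end{equation}
Add a mode of zero frequency with a small coupling $\xi$. At the same time replace the value $u(0)$ by
\[
u_*=\sigma(x)+\xi^2\left(\frac1x+\frac32\tau\right),\qquad \tau=\frac1x+\la\tilde g|T_2^{-1}|\tilde g\ra,\qquad\tilde g=(x+\om)^{-1}g,
\]
leaving $u(y)$ unchanged for $y>0$.

Decompose the new $T_{n+1}$, for $n=0,1,2$, according to the number $p\le n$ of photons in the old modes. The block $p=0$ equals $\xi^2(3\tau/2-n/x)$, and the blocks $p=1,2$ are the old $T_{p+1}$ up to $O(\xi^2)$. Only neighboring blocks are coupled: $0$ and $1$ by $-\xi\sqrt n\,\tilde g$, and $1$ and $2$ by $O(\xi)$. Eliminating the positive block $p=1$ turns the block $p=0$ into
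\[
\xi^2\tau\left(\tfrac32-n\right)+O(\xi^4).
\]
This is positive for $n=0,1$ and negative for $n=2$. Its remaining coupling to the block $p=2$ is $O(\xi^2)$. For small $\xi$, Eq.~(\ref{ind}) therefore holds with $N+1$ in place of $N$.

Since $T_1>0$, we also have $u_*<u(0)$ for small $\xi$. The modified matrices are then limits of physical ones. Give the new mode the frequency $\gamma^2$, and add a level with $\vep+x=\gamma$ and $|f|^2=\gamma[1/u_*-1/u(0)]$. As $\gamma\to0$, the new $u$ tends to $u_*$ at $y=n\gamma^2$ and to the old $u(y)$ at every fixed $y>0$. The strict inequalities persist for small $\gamma$.

The induction starts from the empty system, for which $1/u=\sigma=0$, $\tau=1/x$ and only the block $p=0$ exists. Finally, replace each mode by a sufficiently narrow interval of the continuum. The additional uncoupled photons have nonnegative energy, so $E_2>-x$, while $H_3$ has at least $N$ eigenvalues below $-x$. Thus $M_3\ge N$.

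Table~\ref{table} collects these results together with that of the next section.

\begin{table}[htbp]
\caption{Largest possible number $M_m$ of BOCs on one side of the continuum, over all systems with $N$ excited levels. The first row is known~\cite{Miyamoto2005,Zhang2025}. The last row requires $N\ge2$.}
\label{table}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}
Excitations & Factorizable interaction & General interaction\\
\hline
$m=1$ & $N$ & $N$\\
$m=2$ & $1$ & $N(N+1)/2$\\
$m=3$ & between $N$ and $N+4$ & between $N(N+1)(N+2)/6$ and $N(N+1)(7N+2)/6$\\
$m\ge4$ & $\infty$ & $\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Infinitely many bound states}\label{inf}

Fix $m\ge4$, a band $(0,\om_{\rm up})$, and any levels and amplitudes satisfying
\begin{equation}\label{kerr}
\vep_1<0,\qquad\sum_{n=2}^N\frac{|f_n|^2}{\vep_n-\vep_1}>\frac{|f_1|^2}{|\vep_1|}.
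\end{equation}
Such emitters exist for every $N\ge2$. We construct a form factor $g$ of arbitrarily small norm for which $M_m=\infty$. Condition~(\ref{kerr}) says that the emitter in its lowest excited state mediates an attractive Kerr interaction between soft photons. A suitably tuned soft mode then binds $m-1$ photons but no fewer. The enlarged system turns out to be attractive again, so the step can be repeated at ever lower frequencies.

\subsection{Adding one soft mode}

Let $L=\sum_nf_n^*|0\ra\la n|$ and $Y=L+L^\dagger$. Consider a system whose photon frequencies have a positive lower bound. We say that it has property $\mathcal P_k$ if the following four conditions hold.
\begin{enumerate}
\item The bottom $E_*$ of the spectrum of $H_1$ is a simple isolated eigenvalue, with normalized eigenvector $\Phi$.
\item $H_j-E_*>0$ for $j=0$ and for $2\le j\le m-1$.
\item $E_*$ is not in the spectrum of $H_m$, and $H_m$ has at least $k$ discrete eigenvalues below it.
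\item The Kerr coefficient $\chi_3$ defined below is positive.
\end{enumerate}
Let $R$ equal $(H-E_*)^{-1}$ on the orthogonal complement of $\Phi$ in the sectors $0,\dots,3$, with $R\Phi=0$. We set
\begin{equation}\label{chi}
\Psi=RY\Phi,\qquad\chi_1=\la\Phi|YRY|\Phi\ra,\qquad\chi_3=\la\Psi|YRY|\Psi\ra-\chi_1\|\Psi\|^2 .
\end{equation}
A static perturbation $\xi Y$ shifts $E_*$ by $-\chi_1\xi^2-\chi_3\xi^4+\cdots$. Conditions 2 and 4 imply $\chi_1>0$. Property $\mathcal P_k$ is stable under changes of the $H_j$ that are small in norm.

The bare emitter, with no photon modes, has $\Phi=|1\ra$, $E_*=\vep_1$ and
\[
\chi_3=\frac{|f_1|^2}{\vep_1^2}\left(\sum_{n=2}^N\frac{|f_n|^2}{\vep_n-\vep_1}-\frac{|f_1|^2}{|\vep_1|}\right).
\]
Its sectors $j\ge2$ are empty, so Eq.~(\ref{kerr}) gives $\mathcal P_0$.

Now take a system with $\mathcal P_k$ and add a mode $c$ of small frequency $\Om$,
\begin{equation}
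\tilde H=H+\Om c^\dagger c+\xi(Lc^\dagger+L^\dagger c),\qquad\xi^2=t\Om,\qquad \frac1{2\chi_1}\le t\le\frac2{\chi_1}.
\end{equation}
All estimates below refer to $\Om\to0$ with the old system fixed. For $0\le n\le m-1$, the new sector $n+1$ is the direct sum of the old sectors $j=0,\dots,n+1$, each with $n+1-j$ photons in the new mode. At $\Om=\xi=0$ it has $E_*$ as a simple isolated eigenvalue, with eigenvector $\Phi\otimes|n\ra_c$. The perturbed eigenvalue $e_n$ and eigenvector $\Phi_n$ are analytic in $\Om$ and $\xi$~\cite{Kato1995}, and $e_n$ is even in $\xi$. The rest of the spectrum stays a fixed distance away from $E_*$.

The coefficient of $\xi^2$ in $e_n$ is
\[
-n\la\Phi|L(H_2-E_*-\Om)^{-1}L^\dagger|\Phi\ra-(n+1)\la\Phi|L^\dagger(H_0-E_*+\Om)^{-1}L|\Phi\ra .
\]
It is affine in $n$, with slope $-\chi_1+O(\Om)$. The coefficient of $\xi^4$ at $\Om=0$ is a sum over closed paths through the old sectors $0,\dots,3$. Each pair of opposite steps between $j$ and $j+1$ carries the factor $n+1-j$, which also removes the paths that would need a negative photon number. This coefficient is thus a quadratic polynomial in $n$, and comparison with Eq.~(\ref{chi}) shows that its leading term is $-\chi_3n^2$. All remaining corrections are $O(\Om^3)$. For $d_n=e_n-e_0$ we obtain
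\begin{equation}
d_n=nd_1-Un(n-1)+O(\Om^3),\qquad d_1=\Om(1-t\chi_1)+O(\Om^2),\qquad U=\chi_3t^2\Om^2 .
\end{equation}
By the intermediate value theorem we can choose $t$ so that $d_1=(m-5/2)U$. Then
\begin{equation}\label{dn}
d_n=nU\left(m-\tfrac32-n\right)+O(\Om^3),
\end{equation}
which is positive for $1\le n\le m-2$ and negative for $n=m-1$. The $k$ old eigenvalues of the $m$th sector remain below $e_0$, and $e_{m-1}$ joins them. The new system therefore satisfies conditions 1--3 of $\mathcal P_{k+1}$, with $e_0$ in place of $E_*$.

It remains to check condition 4. First-order perturbation theory gives
\[
\Phi_n=\Phi\otimes|n\ra_c-\xi\sqrt n\,RL^\dagger\Phi\otimes|n-1\ra_c-\xi\sqrt{n+1}\,RL\Phi\otimes|n+1\ra_c+O(\Om),
\]
and hence $\theta_n=\la\Phi_n|L^\dagger|\Phi_{n-1}\ra=-\xi\chi_1\sqrt n+O(\Om)$. The new reduced resolvent is
\[
\tilde R=\frac{|\Phi_1\ra\la\Phi_1|}{d_1}+\frac{|\Phi_2\ra\la\Phi_2|}{d_2}+O(1),
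\]
so that $\tilde\Psi=(\theta_1/d_1)\Phi_1+O(1)$. Here $\theta_{1,2}$ are of order $\Om^{1/2}$ and $d_{1,2}$ are of order $\Om^2$. Substituting into Eq.~(\ref{chi}) and using Eq.~(\ref{dn}), we find
\begin{equation}
\tilde\chi_3=\frac{|\theta_1\theta_2|^2}{d_1^2d_2}-\frac{|\theta_1|^4}{d_1^3}+O(\Om^{-3})
=\frac{|\theta_1|^4}{d_1^2U}\left(\frac1{m-7/2}-\frac1{m-5/2}\right)+o(\Om^{-4}).
\end{equation}
The leading term is of order $\Om^{-4}$ and is positive for $m\ge4$. Thus $\mathcal P_{k+1}$ holds for all sufficiently small $\Om$. For $m=3$ the same expression is negative and the step cannot be repeated, in agreement with Eq.~(\ref{M3}).

\subsection{Passage to the continuum}

Suppose that a form factor $g_k\ge0$, on the photon space $L^2(\om_k,\om_{\rm up})$ with $\om_k>0$, gives $\mathcal P_k$. For $k=0$ we take $\om_0=\om_{\rm up}$. Add a mode as above, with $\Om<\min(\om_k/2,1)$. Set $\om_{k+1}=\Om/2$, and represent the mode by the normalized indicator function of a short interval $I$ around $\Om$.

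If the photon energy is set equal to $\Om$ on $I$, the system on $L^2(\om_{k+1},\om_{\rm up})$ consists of $\tilde H$ and uncoupled photons of energy at least $\om_{k+1}$. In the sectors $j\le m$, states containing such photons lie at least $\om_{k+1}$ above $e_0$, and they do not enter $\tilde\chi_3$. Hence $\mathcal P_{k+1}$ holds with margins independent of the length of $I$. For short enough $I$ it survives when the true photon energy is restored. It also survives the addition of a small positive function on $(\om_{k+1},\om_{\rm up})$ to the form factor. This defines $g_{k+1}\ge g_k$. Since $\xi\to0$ with $\Om$, the norm $\|g_{k+1}-g_k\|$ can be made as small as we wish.

Now regard each $g_k$ as a form factor on the whole band. The photons below $\om_k$ are uncoupled, so $E_1=\dots=E_{m-1}=E_*$, and $H_m$ has $k$ eigenvalues at least some distance $\mu_k>0$ below this threshold. For any two form factors,
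\begin{equation}\label{stab}
\|H_j[g]-H_j[g']\|\le\sqrt j\,\|f\|\,\|g-g'\| .
\end{equation}
Choose the successive increments so small that $g_k$ converges to a limit $g$ with $\|g-g_k\|<\mu_k/(2\sqrt m\|f\|)$ for every $k\ge1$. By the min-max principle, both the threshold and the lowest $k$ eigenvalues then move by less than $\mu_k/2$. Hence $M_m\ge k$ for every $k$. The equalities $E_1=\dots=E_{m-1}$ also pass to the limit.

We have thus shown that, for every $m\ge4$ and every emitter obeying Eq.~(\ref{kerr}), there is a spectral density, positive throughout the band and of arbitrarily small total weight, such that
\begin{equation}\label{Minf}
M_2=\dots=M_{m-1}=0,\qquad M_m=\infty .
\end{equation}
The dressed emitter binds $m-1$ further photons in infinitely many states, although it binds no smaller number of them. By Eq.~(\ref{stab}), any finite number of these states persists for all form factors close enough to $g$. Arbitrarily large values of $M_m$ therefore occur for smooth spectral densities as well.

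\section{Explicit example: a blockaded atomic chain side-coupled to a photonic lattice}\label{ex}

We take the chain of $N$ two-level atoms studied in Ref.~\cite{Zhang2025}, and assume that a blockade allows at most one excitation in the chain. With $|\mu\ra_{\rm a}$ denoting the excitation of atom $\mu$, the Hamiltonian is
\begin{equation}
H=-\lambda\sum_{\mu=1}^{N-1}|\mu\ra_{\rm a}{}_{\rm a}\la\mu+1|-\kappa\sum_lb_l^\dagger b_{l+1}+\sum_l\xi_l\,b_l^\dagger|0\ra{}_{\rm a}\la1|+{\rm H.c.}
\end{equation}
The interaction is factorizable. Measuring energies from the lower band edge, we have
\begin{equation}
\vep_n=2\kappa-2\lambda\cos\frac{\pi n}{N+1},\qquad f_n=\sqrt{\frac2{N+1}}\sin\frac{\pi n}{N+1},\qquad\|f\|=1 .
\end{equation}

For an infinite lattice coupled at one site with strength $\xi$, the spectral density is $J(\om)=\xi^2/[\pi\sqrt{\om(4\kappa-\om)}]$. The self-energy diverges at both edges, and there is a single-excitation BOC on each side~\cite{Zhang2025}. By Eq.~(\ref{crit}), there is \emph{exactly one} two-excitation BOC below the continuum and exactly one above it, for all $N$ and all positive $\lambda$, $\kappa$ and $\xi$. In contrast, the number of single-excitation BOCs grows linearly with $N$ when $\kappa<\lambda$.

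For a semi-infinite lattice coupled at site $l$, one has $\Si(0)=-l\xi^2/\kappa$, and the count is decided by Eqs.~(\ref{Delta}) and (\ref{crit}). If $\vep_1<0$ and $l\xi^2\le\kappa|\vep_1|$, the trace bound gives $M_2=0$ although $M_1\ge1$.

Finally, let the first atom couple to several sites of the semi-infinite lattice. In terms of the wave number $k\in(0,\pi)$, the form factor is $\sqrt{2/\pi}\sum_l\xi_l\sin kl$, and finite sums of this kind are dense among the square-integrable functions. For $N=3$, condition~(\ref{kerr}) reads $\sqrt2\lambda>2\kappa$ and $5/(8\sqrt2\lambda)>1/[4(\sqrt2\lambda-2\kappa)]$, that is,
\begin{equation}
\kappa/\lambda<3\sqrt2/10 .
\end{equation}
In this range, Eqs.~(\ref{stab}) and (\ref{Minf}) show that finitely many weak couplings $\xi_l$ can produce as many four-excitation BOCs as desired. For every choice of couplings, the same chain obeys $M_1\le3$, $M_2\le1$ and $M_3\le7$.

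\section{Conclusion}\label{conc}

We have extended the counting of BOCs in the $N$-level Friedrichs model to higher excitation numbers and to general interactions. For $N\ge2$, bounds independent of the reservoir hold up to three excitations and fail in every higher sector. With factorizable interactions, the two-excitation count is given exactly by Eq.~(\ref{crit}), and the largest three-excitation count is determined up to an additive constant. From four excitations on, an attractive Kerr response can reproduce itself at successively lower frequencies and bind infinitely many states.

Several questions remain open. We have not found the exact maximum for three excitations within the ranges of Table~\ref{table}. The construction of Sec.~\ref{inf} requires Eq.~(\ref{kerr}), which excludes the two-level atom. It also uses a finely tuned spectral density, and we do not know whether a power-law band edge can support an infinite family. Bound states between or inside the multi-excitation continua, and the decay dynamics in these sectors, are not treated here.

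\end{document}
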